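\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\KO}{\mathcal{O}}
\newcommand{\zn}[1]{0^{(#1)}}
\newcommand{\Tleq}{\leq_{\mathrm{T}}}
\newcommand{\nTleq}{\nleq_{\mathrm{T}}}
\newcommand{\Tequiv}{\equiv_{\mathrm{T}}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\estr}{\langle\rangle}
\newcommand{\wstrs}{\omega^{<\omega}}
\DeclareMathOperator{\lab}{lab}

\begin{document}

\title{Tree Pulldown Without Towers: A Short Proof of Harrington's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrington showed that every tree computable in \(\zn{\alpha}\) can be pulled down to a computable tree with a homeomorphic set of paths, all of which resemble \(\alpha\)-generics and none of which is computable in a lower jump of another. We give a short proof which defines the computable tree directly, with no tower of intermediate trees and only one kind of requirement. The non-standard version of the theorem, which handles all computable ordinals at once, then follows by overspill. We also point out that one boundary case of the statement given by Harrington and Gerdes is contradictory, and we prove the theorem under both natural corrections.
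\end{abstract}

\maketitle

\section{History}

Harrington introduced the tree pulldown method in handwritten notes \cite{Harrington} and used it to solve several problems on Friedman's list \cite{Friedman}, among them McLaughlin's conjecture. A detailed account of the general theorem, for standard and non-standard ordinal notations, is given by Harrington and Gerdes \cite{HG}. Earlier treatments include those of Gerdes \cite{Gerdes} and Hjorth \cite{Hjorth}. The simplest earlier argument we know is due to Simpson \cite{Simpson}, who replaces the priority construction with Friedberg jump inversion. It treats \(\alpha=\omega\) and gives the jump condition, (S1) below. This suffices for his applications but is only one clause of the general theorem. (We know \cite{Harrington} and \cite{Hjorth} only through the descriptions in \cite{HG} and \cite{Simpson}.)

The proofs in \cite{HG} and \cite{Simpson} build a tower of trees \(T_\beta\Tleq\zn{\beta}\) and obtain each tree from the one above it. In \cite{HG} this step is a finite injury construction with three families of requirements. Limit levels call for a copy-length function, a Kleene--Brouwer presentation of the ordinal and a coherent system of maps between the trees. The non-standard version also needs a jump hierarchy along an ill-founded order.

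We use none of this machinery. Our tree consists of finite records of guesses and corrections, which we call logs. Each guess belongs to a single level of the jump hierarchy, and so limit levels need no bookkeeping. All that remains of the injury argument is one application of K\"onig's lemma. Every guess concerns the same kind of search, a search for a splitting with long outputs, and every clause of the theorem is read off from it.

Several ingredients are borrowed. The theorems are Harrington's. So are the ideas of defining the tree by the recursion theorem, of letting a higher level choose between the two halves of a splitting, and of passing to a non-standard notation \cite{HG}. Forcing by a search whose outcome the next jump decides goes back to Friedberg and is the basis of \cite{Simpson}. Our nested orders \(\preceq_\gamma\) are modelled on the true stage relations of Montalb\'an \cite{Montalban} and of Greenberg and Turetsky, who also combine them with overspill; see \cite{DGHT} for an account. We use no theorem about those relations. Ours are read directly from the log rather than computed from approximations to the jump.

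\section{Notation}

Strings are elements of \(\wstrs\). We write \(\estr\) for the empty string, \(\subseteq\) for extension, \(\sigma\cat u\) for \(\sigma\) followed by the entry \(u\), and \(\sigma^-\) for \(\sigma\) with its last entry removed. The set of paths through a tree \(T\) is \([T]\). The code of a string is at least as large as its length and as each of its entries. The code \(\langle k,v,n\rangle\) of a tuple is at least as large as each coordinate and is increasing in each.

For notations in Kleene's \(\KO\) we write \(<\) for \(<_{\KO}\), \(0\) for the notation of the least ordinal, and \(\beta+1\) for the successor notation \(2^\beta\). We use the following basic facts from \cite[Chapters I and II]{Sacks}. The set \(\{\beta:\beta\leq\alpha\}\) is well-ordered and uniformly r.e. If \(\beta\leq\alpha\) then \(X^{(\beta)}\) is uniformly computable from \(X^{(\alpha)}\). At a limit \(\lambda\), the set \(X^{(\lambda)}\) is the effective join of a cofinal sequence of earlier jumps. The degree of \(X^{(\alpha)}\) depends only on \(X\) and the ordinal denoted by \(\alpha\). A path through \(\KO\) is a downward closed linearly ordered subset of \(\KO\) of order type \(\omega_1^{\mathrm{CK}}\).

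We write \(\varphi^\beta_e\) for the \(e\)-th partial function computable in \(\zn{\beta}\), and \(\Phi^\beta_e(g)\) for the \(e\)-th functional applied to \(g\oplus\zn{\beta}\). For a string \(\tau\), the \emph{output} \(\Phi^\beta_e(\tau)\) is the finite string produced in \(|\tau|\) steps from \(\tau\) and \(\zn{\beta}\). Outputs are monotone in \(\tau\).

\section{Preliminaries}

The definitions in this section are those of \cite{HG}, apart from the word ``almost''.

\begin{definition}
A map \(\Gamma\) from a tree to \(\wstrs\) is \emph{expansionary} if it preserves and reflects proper extension and preserves both the left-of relation and longest common initial segments.
\end{definition}

A map \(\Gamma\) is expansionary provided that, for each \(\nu\), we have \(\Gamma(\nu\cat k)\supseteq\Gamma(\nu)\cat u_k\) with \(u_k\) strictly increasing in \(k\). An expansionary map on \(T\) induces a homeomorphism \(x\mapsto\bigcup_j\Gamma(x\restr j)\) from \([T]\) onto its image.

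\begin{definition}
Let \(\alpha\in\KO\). A class \(\mathcal{C}\subseteq\omega^\omega\) is \emph{uniformly \(\alpha\)-subgeneric} if the following hold for all \(f,g\in\mathcal{C}\).
\begin{enumerate}[label=(S\arabic*)]
\item For \(\beta\leq\alpha\) we have \(g^{(\beta)}\Tequiv g\oplus\zn{\beta}\). Moreover one procedure, independent of \(g\), computes \(g^{(\beta)}\) from \(\beta\) and \(g\oplus\zn{\beta}\).
\item For \(\beta<\delta\leq\alpha\), every set computable in both \(g^{(\beta)}\) and \(\zn{\delta}\) is computable in \(\zn{\beta}\).
\item For \(\beta<\alpha\) we have \(g\nTleq\zn{\beta}\).
\item For \(\beta<\alpha\) and \(f\neq g\) we have \(f\nTleq g^{(\beta)}\).
\end{enumerate}
The class is \emph{almost uniformly \(\alpha\)-subgeneric} if the same holds with (S2) restricted to \(\delta<\alpha\). It is \emph{uniformly subgeneric} if (S1)--(S4) hold, with one procedure in (S1), for all \(\alpha\) on some path through \(\KO\).
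\end{definition}

In \cite{HG} the jumps are coded so that \(\beta\) can be read from \(\zn{\beta}\). With that coding the procedure in (S1) needs no input besides its oracle. The reason for the word ``almost'' is the following observation.

\begin{lemma}\label{lem:endpoint}
If \(\alpha>0\), then no member of a uniformly \(\alpha\)-subgeneric class is computable in \(\zn{\alpha}\).
\end{lemma}
\begin{proof}
Such a member would be computable, by (S2) with \(\beta=0\) and \(\delta=\alpha\). This contradicts (S3).
\end{proof}

Theorem 1 of \cite{HG} asks for a uniformly \(\alpha\)-subgeneric class which is the image of \([T]\) under a \(\zn{\alpha}\)-computable map. By Lemma \ref{lem:endpoint} this is impossible whenever \(\alpha>0\) and \(T\) has a computable path. One must either drop the single case \(\delta=\alpha\) of (S2) or allow the map one more jump. We prove both versions.

\section{Main Theorems}

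\begin{theorem}[Main Theorem - Standard Version]\label{thm:standard}
Let \(\alpha\in\KO\) and let \(T\Tleq\zn{\alpha}\) be a tree. For each of the following conditions there are a computable tree \(T_0\) and an expansionary map \(\Gamma\colon T\to T_0\), inducing a homeomorphism of \([T]\) onto \([T_0]\), which satisfy it.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\Gamma\Tleq\zn{\alpha}\) and \([T_0]\) is almost uniformly \(\alpha\)-subgeneric.
\item \(\Gamma\Tleq\zn{\alpha+1}\) and \([T_0]\) is uniformly \(\alpha\)-subgeneric.
\end{enumerate}
Indices for \(T_0\), for \(\Gamma\) and for the procedure in \textup{(S1)} can be computed from \(\alpha\) and an index for \(T\).
\end{theorem}

Part (b) follows from part (a) applied to \(\alpha+1\), so only (a) needs proof. The non-standard version needs no correction.

\begin{theorem}[Main Theorem - Non-standard Version]\label{thm:nonstandard}
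There is a computable tree \(T_0\) such that \([T_0]\) is uniformly subgeneric, together with an expansionary map \(\Gamma\colon\wstrs\to T_0\). In particular, \(\Gamma\) maps \(\omega^\omega\) homeomorphically onto a subset of \([T_0]\).
\end{theorem}

\section{Applications}

The solutions to problems \(57^*\), 65 and 71 of \cite{Friedman} given in \cite{HG} rest on Theorem \ref{thm:nonstandard}, whose statement is unchanged. We check that the remaining applications, including problems 62 and 63, do not need the case omitted from Theorem \ref{thm:standard}(a).

\begin{corollary}[Harrington]
In \(\omega^\omega\) there exist:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a \(\Pi^0_1\) singleton not arithmetically equivalent to any \(\zn{\beta}\);
\item two arithmetically incomparable \(\Pi^0_1\) singletons whose \(\omega\)-jumps are Turing equivalent to \(\zn{\omega}\);
\item a countable \(\Pi^0_1\) class with a member that is not an arithmetic singleton.
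\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:standard}(a) with \(\alpha=\omega\) and \(T\) computable.

For (1), let \(T\) have one path and let \(g\) be its image. By (S3), \(g\) is not arithmetic. If \(\zn{\omega}\Tleq g^{(n)}\), then (S2) with \(\delta=n+1\) gives \(\zn{n+1}\Tleq\zn{n}\), which is false.

For (2), let \(T\) have exactly two paths, both computable. Their images are isolated in \([T_0]\) and computable in \(\zn{\omega}\), so (S1) and (S4) apply.

For (3), let \([T]\) be countable with a non-isolated point, and let \(g\) be the image of that point. By (S1), the truth value of an arithmetic formula is a continuous function on \([T_0]\). So any such formula true of \(g\) is true of another path.
\end{proof}

\section{Logs}\label{sec:logs}

We treat both theorems together. Fix an r.e.\ linear order \(L\) with a least element \(0\) and a greatest element \(\alpha\neq0\), in which each \(\beta<\alpha\) has \(\beta+1=2^\beta\) as its immediate successor. We assume that one of the following holds.
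\begin{itemize}
\item \(\alpha\in\KO\) and \(L=\{\beta:\beta\leq\alpha\}\). We then call every element of \(L\) \emph{standard}.
\item Some path through \(\KO\) is an initial segment of \(L\). We then call the elements of that path \emph{standard}.
\end{itemize}
A \emph{level} is an element \(\beta<\alpha\) of \(L\). A \emph{task} is a tuple \((\beta,\delta,e,i)\), where \(\beta\leq\delta\) are levels and \(e,i\in\omega\). Its level is \(\beta\). Fix a computable list \(t_1,t_2,\dots\) in which every task appears infinitely often.

\subsection{Defining Logs}

A log is built by two moves. A query starts the next task, guessing that a certain search will fail. A revision withdraws the guess made by an earlier query. When a query of level \(\beta\) is revised, an observer at \(\gamma>\beta\) discards everything written since the query began, while an observer at \(\gamma\leq\beta\) keeps it.

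\begin{definition}\label{def:log}
By recursion on length we define which strings are \emph{logs}, the \emph{label} \(\lab(\sigma)\) of each log, and the \emph{\(\gamma\)-parent} of each nonempty log for \(\gamma\in L\). We write \(\sigma\preceq_\gamma\tau\) if \(\sigma\) is reached from \(\tau\) by taking \(\gamma\)-parents zero or more times. The \emph{task} of a nonempty log \(\sigma\) is \(t_{|\lab(\sigma)|}\), and its \emph{level} is the level of that task.
\begin{enumerate}
\item The empty string is a log, with empty label.
\item If \(\rho\) is a log, then so is \(\pi=\rho\cat 2\langle k,v,n\rangle\). We call \(\pi\) a \emph{query}, with label \(\lab(\rho)\cat k\), \emph{value} \(v\) and \emph{bound} \(n\). Its \(\gamma\)-parent is \(\rho\) for every \(\gamma\).
\item If \(\tau\) is a log and \(\pi\) is a query of level \(\beta\) with \(\pi\preceq_{\beta+1}\tau\), then \(\sigma=\tau\cat(2|\pi|+1)\) is a log. We call \(\sigma\) a \emph{revision of \(\pi\)}. It has the same label and value as \(\pi\). Its \(\gamma\)-parent is \(\tau\) if \(\gamma\leq\beta\), and is \(\pi^-\) if \(\gamma>\beta\).
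\end{enumerate}
We put \(q(\sigma)=\sigma\) if \(\sigma\) is a query, and \(q(\sigma)=\pi\) if \(\sigma\) is a revision of \(\pi\).
\end{definition}

The logs form a computable tree and the relations \(\preceq_\gamma\) are uniformly computable. If \(\sigma\) has level \(\beta<\gamma\), then its \(\gamma\)-parent is \(q(\sigma)^-\). In particular, taking the \(\alpha\)-parent removes the last entry of the label. For \(\gamma\leq\delta\), the \(\gamma\)-parent and the \(\delta\)-parent of \(\sigma\) can differ only if \(\sigma\) is a revision with level in \([\gamma,\delta)\).

\begin{lemma}\label{lem:nested}
If \(\gamma\leq\delta\) and \(\sigma\preceq_\delta\tau\), then \(\sigma\preceq_\gamma\tau\).
\end{lemma}
\begin{proof}
We use induction on \(|\tau|\). It suffices to consider the case where \(\sigma\) is the \(\delta\)-parent of \(\tau\) but not its \(\gamma\)-parent. Then \(\tau\) revises a query \(\pi\) of level \(\beta\in[\gamma,\delta)\), and \(\sigma=\pi^-\preceq_{\beta+1}\pi\preceq_{\beta+1}\tau^-\). By induction \(\sigma\preceq_\gamma\tau^-\), and \(\tau^-\) is the \(\gamma\)-parent of \(\tau\).
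\end{proof}

\subsection{True Stages}

Fix \(g\in\omega^\omega\) all of whose initial segments are logs. A \emph{\(\gamma\)-branch} is an infinite set \(C\) of initial segments of \(g\), containing \(\estr\), in which the \(\gamma\)-parent of each nonempty member is its immediate predecessor in \(C\).

\begin{lemma}\label{lem:konig}
For any level \(\beta\), every \(\beta\)-branch contains a \((\beta+1)\)-branch.
\end{lemma}
\begin{proof}
Let \(C\) be a \(\beta\)-branch. By Lemma \ref{lem:nested} it is closed under \((\beta+1)\)-parents, so \((C,\preceq_{\beta+1})\) is an infinite tree with root \(\estr\). A child of \(\rho\) in this tree is either the successor of \(\rho\) in \(C\) or a level \(\beta\) revision of \(g\restr(|\rho|+1)\). By K\"onig's lemma it is enough to show that a query \(\pi\) of level \(\beta\) has at most one revision in \(C\).

If \(\tau\subset\sigma\) are consecutive in \(C\), then by Definition \ref{def:log} the \((\beta+1)\)-parent of \(\sigma\) is \(\preceq_{\beta+1}\tau\). So once \(\pi\preceq_{\beta+1}\tau\) fails for some \(\tau\supseteq\pi\) in \(C\), it fails for all later members of \(C\). It fails when \(\tau\) is a revision of \(\pi\). A later revision \(\sigma\in C\) of \(\pi\) would have \(\sigma^-\in C\) and \(\pi\preceq_{\beta+1}\sigma^-\), so there is none.
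\end{proof}

\begin{lemma}\label{lem:true}
There are \(\gamma\)-branches \(C_\gamma\), for all standard \(\gamma\), such that \(C_\delta\subseteq C_\gamma\) whenever \(\gamma\leq\delta\). Every task is the task of infinitely many members of each \(C_\gamma\).
\end{lemma}
\begin{proof}
Let \(C_0\) consist of all initial segments of \(g\), and use Lemma \ref{lem:konig} at successors.

Let \(\lambda\) be a limit and put \(D=\bigcap_{\gamma<\lambda}C_\gamma\). Since \(\estr\in D\), it suffices to show that each \(\rho\in D\) is the \(\lambda\)-parent of a member of \(D\). Let \(\pi=g\restr(|\rho|+1)\), and let \(\sigma_\gamma\) be the successor of \(\rho\) in \(C_\gamma\). Then \(\sigma_\gamma\) is either \(\pi\) or a revision of \(\pi\) with level below \(\gamma\). Suppose the latter holds for some \(\gamma\), and let \(\gamma<\delta<\lambda\). As \(\pi\notin C_\delta\), the log \(\sigma_\delta\) is also a revision of \(\pi\). It therefore lies in \(C_\gamma\) and has \(\gamma\)-parent \(\rho\), so \(\sigma_\delta=\sigma_\gamma\). Thus in either case \(\sigma_\gamma\) is eventually constant. Its eventual value lies in \(D\) and has \(\lambda\)-parent \(\rho\).

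For the second statement we first show that the labels in \(C_\gamma\) have unbounded length. If not, only finitely many levels occur in \(C_\gamma\). Let \(\beta_1<\dots<\beta_r\) be those that are at least \(\gamma\), whether standard or not. Then \(C_\gamma\) is a \(\beta_1\)-branch, so it contains a \((\beta_1+1)\)-branch, which is also a \(\beta_2\)-branch, and so on. After \(r\) steps we have an \(\alpha\)-branch inside \(C_\gamma\). But the labels along an \(\alpha\)-branch have unbounded length, a contradiction. Finally, \(C_\gamma\) is closed under \(\alpha\)-parents by Lemma \ref{lem:nested}, so labels of every length occur in it.
\end{proof}

We fix such branches for each \(g\) and call the members of \(C_\gamma\) the \emph{\(\gamma\)-true stages} of \(g\). If \(\tau\) is \(\gamma\)-true, then \(\sigma\preceq_\gamma\tau\) holds exactly when \(\sigma\subseteq\tau\) and \(\sigma\) is \(\gamma\)-true.

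\section{Constructing the Tree}\label{sec:construction}

Fix an index for a tree \(T\Tleq\zn{\alpha}\). If \(\alpha\) is not standard we take \(T=\wstrs\).

\subsection{Construction Overview}

Each log makes a few claims, each of which is decidable from some \(\zn{\gamma}\). The tree \(T_0\) cannot consult \(\zn{\gamma}\), so it tests the claims against the log's own guesses about the jump hierarchy, which are the values of its queries. Along an infinite path the guesses made at true stages must be right, and hence so must the claims. In the other direction, a search at level \(\beta\) only considers logs whose claims up to rank \(\beta\) are true. Such a log may make false claims of higher rank, but a revision discards exactly those. This is why there is always a correct way to continue.

For a standard level \(\beta\), let \(F(\beta,e)=s+1\) if \(\varphi^\beta_e(e)\) halts in exactly \(s\) steps, and let \(F(\beta,e)=0\) if it diverges. The following facts hold uniformly.
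\begin{itemize}
\item \(F(\beta,\cdot)\) is computable in \(\zn{\beta+1}\).
\item A program with oracle \(\zn{\beta}\) \emph{refutes} the equation \(F(\beta,e)=v\), by halting, if and only if the equation is false.
\item \(\zn{\gamma}\) is computable from the values of \(F\) at levels below \(\gamma\).
\end{itemize}
Let \(P\) be a finite partial function. To \emph{run on \(P\)} a program with oracle \(\zn{\gamma}\) is to answer its oracle questions by the last of these reductions, using \(P\) in place of \(F\) and waiting forever if a value is missing.

\subsection{Searches and Claims}

The next three definitions refer to one another and to \(T_0\). We explain afterwards why this is legitimate.

\begin{definition}\label{def:search}
Let \(\pi\) be a query with task \((\beta,\delta,e,i)\) and bound \(n\). A \emph{target} for \(\pi\) is a \(\beta\)-sound log \(\tau\in T_0\) with \(\pi\preceq_{\beta+1}\tau\). The \emph{search at \(\pi\)} runs through the pairs of targets in a fixed order, looking for \(\tau_0,\tau_1\) whose outputs \(\Phi^\beta_e(\tau_0)\) and \(\Phi^\beta_e(\tau_1)\) are incompatible and both longer than \(n\).

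If the search succeeds, we call the first such \(\tau_0,\tau_1\) the \emph{chosen} targets. Let \(m\) be the least place where their outputs differ. The \emph{preferred} target is \(\tau_1\) if \(\varphi^\delta_i(m)\) converges to \(\Phi^\beta_e(\tau_0)(m)\), and is \(\tau_0\) otherwise.
\end{definition}

The two chosen targets are incompatible, because their outputs are. If \(\varphi^\delta_i\) is total, then the output of the preferred target is not an initial segment of \(\varphi^\delta_i\).

\begin{definition}\label{def:Q}
Order the pairs \((\rho,k)\), where \(\rho\) is a log and \(k\in\omega\), by their codes. Given such a pair, let \((\beta,\delta,e,i)=t_{|\lab(\rho)|+1}\), and call \(\beta\) the level of the pair. Define
\[ Q(\rho,k)=\rho\cat 2\langle k,F(\beta,e),n\rangle, \]
where \(n\) is the least number greater than all of the following:
\begin{enumerate}[label=(\alph*)]
\item for each earlier pair \((\rho',k')\) of level \(\beta\), the code of \(Q(\rho',k')\) and, if its search succeeds, the codes of its two chosen targets and of their outputs;
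\item each convergent value \(\varphi^\beta_e(m)\) with \(m\leq|\rho|\).
\end{enumerate}
\end{definition}

\begin{definition}\label{def:claims}
Let \(\sigma\) be a nonempty log with task \((\beta,\delta,e,i)\), and write \(\pi=q(\sigma)=\rho\cat2\langle k,v,n\rangle\). Then \(\sigma\) makes three \emph{claims}, each with a \emph{rank}.
\begin{enumerate}[label=(C\arabic*)]
\item (Rank \(\beta+1\).) We have \(\pi=Q(\rho,k)\). If \(\sigma\) is a query, the search at \(\pi\) fails. If \(\sigma\) is a revision, the search succeeds and \(\sigma^-\) is a chosen target.
\item (Rank \(\delta+1\).) If \(\sigma\) is a revision, the search at \(\pi\) succeeds and \(\sigma^-\) is the preferred target.
\item (Rank \(\alpha\).) We have \(\lab(\sigma)\in T\).
\end{enumerate}
A claim of rank \(\gamma\) made by \(\sigma\) is \emph{in force} at \(\tau\) if \(\sigma\preceq_\gamma\tau\). A log \(\tau\) is \emph{\(\gamma\)-sound} if every claim of rank at most \(\gamma\) in force at \(\tau\) is true.
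\end{definition}

Suppose we are given an index for a computable tree \(T_0\). Then these definitions form an effective transfinite recursion, which yields one program deciding the claims of rank \(\gamma\) from \(\zn{\gamma}\), for all standard \(\gamma\). Indeed, suppose the claims of rank at most \(\beta\) have been dealt with. Then \(\zn{\beta}\) decides \(\beta\)-soundness and can carry out the searches of level \(\beta\). So \(\zn{\beta+1}\) decides which of these searches succeed, computes \(Q\) on pairs of level \(\beta\), and decides (C1). Since \(\beta\leq\delta\), the oracle \(\zn{\delta+1}\) decides (C2), and \(\zn{\alpha}\) decides (C3). The program can still be run at non-standard ranks, but we assume nothing about its behaviour there.

\subsection{Defining the Tree}

For a log \(\tau\), let \(P_\tau(\beta,e)\) be the value of the shortest \(\sigma\preceq_{\beta+1}\tau\) with a task of the form \((\beta,\cdot,e,\cdot)\), if there is one. Thus \(P_\tau\) is a finite partial function.

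\begin{definition}\label{def:tree}
A log \(\tau\) is \emph{rejected} if, when the programs above are run on \(P_\tau\) for \(|\tau|\) steps each, either some equation \(F(\beta,e)=P_\tau(\beta,e)\) is refuted or some claim in force at \(\tau\) is declared false. The tree \(T_0\) consists of the logs with no rejected initial segment.
\end{definition}

Whatever index is used for \(T_0\) in Definition \ref{def:search}, Definition \ref{def:tree} effectively produces an index for a computable tree, since it only runs finitely many programs for a bounded time. By the recursion theorem we may take the two trees to be the same. This completes the construction.

\subsection{Verification}

Throughout this subsection \(f,g\in[T_0]\), the levels \(\beta\) and \(\delta\) are standard, and \(\gamma\) is a standard element of \(L\). We do not assume that \(\alpha\) is standard.

\begin{lemma}\label{lem:sound}
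Every \(\gamma\)-true stage of \(g\) is \(\gamma\)-sound.
\end{lemma}
\begin{proof}
Let \(v(\beta,e)\) be the value of the shortest \((\beta+1)\)-true stage with a task of the form \((\beta,\cdot,e,\cdot)\). This stage exists by Lemma \ref{lem:true}. If \(\beta<\gamma\) and \(\tau\) is \(\gamma\)-true, then \(\tau\) is \((\beta+1)\)-true. So \(P_\tau(\beta,e)\) equals \(v(\beta,e)\) when it is defined, and it is defined once \(\tau\) is long enough.

We show \(v(\beta,e)=F(\beta,e)\) by induction on \(\beta\). If this fails, the refutation of \(F(\beta,e)=v(\beta,e)\) uses finitely many values of \(F\), all at levels below \(\beta\). By induction \(P_\tau\) supplies these values for all sufficiently long \((\beta+1)\)-true \(\tau\). Such a \(\tau\) is eventually rejected, contradicting \(g\in[T_0]\).

Now consider a claim of rank \(\gamma'\leq\gamma\) in force at a \(\gamma\)-true stage. The log making it is \(\gamma'\)-true, so the claim is in force at all longer \(\gamma'\)-true stages. If it were false, the computation showing this would use finitely many values of \(F\) at levels below \(\gamma'\). Again all sufficiently long \(\gamma'\)-true stages would be rejected.
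\end{proof}

In particular, (C1) holds for every \((\beta+1)\)-true stage of level \(\beta\). We use this repeatedly.

\begin{lemma}\label{lem:decode}
The set of \(\gamma\)-true stages of \(g\) is computable from \(g\oplus\zn{\gamma}\), uniformly in \(g\) and \(\gamma\).
\end{lemma}
\begin{proof}
Given a \(\gamma\)-true stage \(\rho\), we find the next one, \(\sigma\). Let \(\pi=g\restr(|\rho|+1)\). As the \(\gamma\)-parent of \(\sigma\) is \(\rho\), we have \(\sigma=\pi\) unless \(\pi\) is a query of some level \(\beta<\gamma\). In that case \(q(\sigma)=\pi\) and \(\sigma\) is \((\beta+1)\)-true, so (C1) holds for \(\sigma\). Ask \(\zn{\gamma}\) whether the search at \(\pi\) succeeds. If it does not, then \(\sigma=\pi\). If it does, then \(\sigma^-\) is the unique chosen target which \(g\) extends.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let \(\sigma\) be a \((\beta+1)\)-true stage of \(g\) with a task of the form \((\beta,\cdot,e,\cdot)\). If \(\Phi^\beta_e(g)\) is total and not computable in \(\zn{\beta}\), then \(\sigma\) is a revision.
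\end{lemma}
\begin{proof}
Suppose \(\sigma\) is a query with bound \(n\), so that its search fails, and suppose \(X=\Phi^\beta_e(g)\) is total. By Lemma \ref{lem:sound}, every \((\beta+1)\)-true stage extending \(\sigma\) is a target for \(\sigma\). So arbitrarily long initial segments of \(X\) are outputs of targets. As the search fails, every output of a target which is longer than \(n\) is compatible with these, and is therefore an initial segment of \(X\). Hence \(\zn{\beta}\) computes \(X\) by looking for targets with long outputs.
\end{proof}

Let \(g_\beta\) list, in order, the last entries of those \(\beta\)-true stages of \(g\) which are queries of level \(\beta\). If \(\sigma\) is a \((\beta+1)\)-true stage of level \(\beta\), then \(q(\sigma)\) is one of these queries: when \(\sigma\) is a revision, \(q(\sigma)\preceq_\beta\sigma^-\preceq_\beta\sigma\) by Lemma \ref{lem:nested}. So \(g_\beta\) is an infinite sequence, and \(g_\beta\Tleq g\oplus\zn{\beta}\) by Lemma \ref{lem:decode}.

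\begin{lemma}[S3]\label{lem:S3}
Neither \(g_\beta\) nor \(g\) is computable in \(\zn{\beta}\).
\end{lemma}
\begin{proof}
Given \(e\), take a \((\beta+1)\)-true stage \(\sigma\) with task \((\beta,\beta,e,0)\), and write \(q(\sigma)=Q(\rho,k)\). The last entry of this query is \(g_\beta(m)\) for some \(m\leq|\rho|\). By Definition \ref{def:Q}(b) it exceeds \(\varphi^\beta_e(m)\) if the latter converges. So \(g_\beta\neq\varphi^\beta_e\). The statement about \(g\) follows because \(g_\beta\Tleq g\oplus\zn{\beta}\).
\end{proof}

\begin{lemma}[S1]\label{lem:S1}
We have \(g^{(\gamma)}\Tequiv g\oplus\zn{\gamma}\), uniformly in \(g\) and \(\gamma\).
\end{lemma}
\begin{proof}
We first show that \((g\oplus\zn{\beta})'\Tleq g\oplus\zn{\beta+1}\) uniformly. Given \(j\), let \(\Phi^\beta_e(h)\) be the functional which waits for \(j\) to enter \((h\oplus\zn{\beta})'\) and then outputs \(h\). Use Lemma \ref{lem:decode} to find a \((\beta+1)\)-true stage \(\sigma\) of \(g\) with task \((\beta,\beta,e,0)\). If \(\sigma\) is a revision, then \(\sigma^-\subset g\) has nonempty output, so \(j\in(g\oplus\zn{\beta})'\). Conversely, if \(j\in(g\oplus\zn{\beta})'\), then \(\Phi^\beta_e(g)=g\), so \(\sigma\) is a revision by Lemmas \ref{lem:dichotomy} and \ref{lem:S3}.

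Effective transfinite recursion now gives \(g^{(\gamma)}\Tleq g\oplus\zn{\gamma}\), using this reduction at successors and joining the earlier reductions at limits. The reverse reduction holds for every real.
\end{proof}

\begin{lemma}[S2]\label{lem:S2}
If \(\beta<\delta<\alpha\) and \(X\) is computable in both \(g^{(\beta)}\) and \(\zn{\delta}\), then \(X\Tleq\zn{\beta}\).
\end{lemma}
\begin{proof}
By Lemma \ref{lem:S1} we can write \(X=\Phi^\beta_e(g)=\varphi^\delta_i\). Take a \((\delta+1)\)-true stage \(\sigma\) of \(g\) with task \((\beta,\delta,e,i)\). It is also \((\beta+1)\)-true. If \(X\nTleq\zn{\beta}\), then \(\sigma\) is a revision by Lemma \ref{lem:dichotomy}. By Lemma \ref{lem:sound}, (C2) holds for \(\sigma\), so \(\sigma^-\) is the preferred target. Its output is then not an initial segment of \(\varphi^\delta_i\), although \(\sigma^-\subset g\). This is a contradiction.
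\end{proof}

For the last clause, the idea is that the order on pairs makes \(f\) and \(g\) take turns. First \(g\) commits to a long output, and then \(f\) writes a number too large to appear in it.

\begin{lemma}[S4]\label{lem:S4}
If \(f\neq g\), then \(f\nTleq g^{(\beta)}\).
\end{lemma}
\begin{proof}
Otherwise \(f_\beta=\Phi^\beta_e(g)\) for some \(e\), by Lemma \ref{lem:S1}. Choose a \((\beta+1)\)-true stage \(\sigma\) of \(g\) with task \((\beta,\beta,e,0)\), so late that \(q(\sigma)=Q(\rho,k)\) with \(\rho\not\subset f\). Let \(n\) be the bound of this query. By Lemmas \ref{lem:dichotomy} and \ref{lem:S3}, \(\sigma\) is a revision. So the output \(y\) of the chosen target \(\sigma^-\) is an initial segment of \(f_\beta\), and \(|y|>n\).

Let \(\sigma_0\subset\sigma_1\subset\cdots\) be the \((\beta+1)\)-true stages of \(f\) of level \(\beta\), and write \(q(\sigma_j)=Q(\rho_j,k_j)\). The pairs \((\rho_j,k_j)\) differ from one another and from \((\rho,k)\). Let \(j\) be least such that \((\rho_j,k_j)\) comes after \((\rho,k)\). The last entry of \(q(\sigma_j)\) is \(f_\beta(m)\), where \(m\) is the number of \(\beta\)-true stages \(\pi\subseteq\rho_j\) of \(f\) which are queries of level \(\beta\). By Definition \ref{def:Q}(a), \(f_\beta(m)\) exceeds every entry of \(y\). So we have a contradiction once we show that \(m\leq n\).

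Let \(\pi\) be one of these \(m\) queries, and let \(\sigma'\) be the shortest \((\beta+1)\)-true stage of \(f\) extending \(\pi\). As \(\rho_j\) is \((\beta+1)\)-true, \(\sigma'\subseteq\rho_j\). If \(\sigma'=\pi\), then \(\sigma'\) has level \(\beta\). If not, the \(\beta\)-true stage \(\pi\) lies strictly between \(\sigma'\) and its \((\beta+1)\)-parent. The \(\beta\)-parent and \((\beta+1)\)-parent of \(\sigma'\) then differ, so again \(\sigma'\) has level \(\beta\). In both cases \(\sigma'=\sigma_l\) for some \(l<j\).

Hence \(m=0\) if \(j=0\), and \(m\leq|\sigma_{j-1}|\) if \(j>0\). In the second case \(\sigma_{j-1}\) is either \(Q(\rho_{j-1},k_{j-1})\) or one of its chosen targets followed by one entry. Since \((\rho_{j-1},k_{j-1})\) comes before \((\rho,k)\), Definition \ref{def:Q}(a) gives \(|\sigma_{j-1}|\leq n\).
\end{proof}

\subsection{Standard Verification}\label{ssec:standard}

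\begin{proof}[Proof of Theorem \ref{thm:standard}]
Recall that only part (a) needs proof. If \(\alpha=0\), let \(T_0=T\) and let \(\Gamma\) be the identity. Otherwise build \(T_0\) from \(L=\{\beta:\beta\leq\alpha\}\) and \(T\). By Lemmas \ref{lem:S3}--\ref{lem:S4}, \([T_0]\) is almost uniformly \(\alpha\)-subgeneric.

Put \(\Gamma(\estr)=\estr\). Given \(\Gamma(\nu)\), let \(\pi=Q(\Gamma(\nu),k)\) and put
\[
\Gamma(\nu\cat k)=
\begin{cases}
\pi & \text{if the search at \(\pi\) fails,}\\
\tau\cat(2|\pi|+1) & \text{if it succeeds with preferred target \(\tau\).}
\end{cases}
\]
Then \(\Gamma\Tleq\zn{\alpha}\), and \(\Gamma(\nu)\) is a log with label \(\nu\). The log \(\Gamma(\nu\cat k)\) extends \(Q(\Gamma(\nu),k)\), whose last entry is strictly increasing in \(k\) by Definition \ref{def:Q}(a). So \(\Gamma\) is expansionary.

We show by induction that if \(\nu\in T\), then \(\Gamma(\nu)\) is \(\alpha\)-sound and lies in \(T_0\). This is clear for \(\estr\). Let \(\rho=\Gamma(\nu)\) and \(\sigma=\Gamma(\nu\cat k)\), where \(\nu\cat k\in T\). The claims made by \(\sigma\) itself are true by definition. If \(\sigma\) is a query, every other claim in force at \(\sigma\) is in force at \(\rho\). If \(\sigma\) is a revision of level \(\beta\), the other claims of rank above \(\beta\) are in force at \(\rho\), and those of rank at most \(\beta\) are in force at the target \(\sigma^-\), which is \(\beta\)-sound. So \(\sigma\) is \(\alpha\)-sound. By (C1) it follows that \(P_\sigma\subseteq F\). Programs run on \(P_\sigma\) therefore give no wrong answers, and \(\sigma\) is not rejected. Finally, \(\sigma^-\) is either \(\rho\) or a target, so \(\sigma^-\in T_0\) and hence \(\sigma\in T_0\).

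It remains to see that every \(g\in[T_0]\) is the image of a path through \(T\). Let \(\estr=\rho_0\subset\rho_1\subset\cdots\) be the \(\alpha\)-true stages of \(g\), and let \(\nu_j=\lab(\rho_j)\). By Lemma \ref{lem:sound}, all claims made by these stages are true. Each \(\nu_{j+1}\) extends \(\nu_j\) by one entry, so by (C3) the \(\nu_j\) form a path through \(T\). Since \(q(\rho_{j+1})^-=\rho_j\), if \(\rho_j=\Gamma(\nu_j)\) then (C1) and (C2) say precisely that \(\rho_{j+1}=\Gamma(\nu_{j+1})\). Thus \(g=\bigcup_j\Gamma(\nu_j)\).

Every step, including the use of the recursion theorem, is effective in \(\alpha\) and the index for \(T\). This gives the stated uniformity.
\end{proof}

\section{Non-Standard Construction}

No further construction is needed. We use two classical results.
\begin{itemize}
\item There is an r.e.\ linear order \(L^*\) which has some path \(\KO_1\) through \(\KO\), ordered by \(<_{\KO}\), as an initial segment (Feferman and Spector \cite{FS}; see also \cite{Harrison}).
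\item The ordinals denoted by the members of a \(\Sigma^1_1\) subset of \(\KO\) are bounded below \(\omega_1^{\mathrm{CK}}\) (Spector; see \cite[Chapter I]{Sacks}). In particular, \(\KO_1\) is not \(\Sigma^1_1\).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:nonstandard}]
For \(\alpha\in L^*\) other than \(0\), apply the construction of Section \ref{sec:construction} to \(T=\wstrs\) and the initial segment of \(L^*\) ending at \(\alpha\). This gives an index, computable from \(\alpha\), for a tree \(T_0^\alpha\), provided that
\begin{equation}\label{eq:succ}
\text{each \(\beta<\alpha\) in \(L^*\) has \(2^\beta\) as its immediate successor.}
\end{equation}
Let \(A\) consist of \(0\) together with those nonzero \(\alpha\in L^*\) which satisfy \eqref{eq:succ} and for which there exists an expansionary map from \(\wstrs\) into \(T_0^\alpha\). The set \(A\) is \(\Sigma^1_1\). By Section \ref{ssec:standard} it contains \(\KO_1\). Since \(\KO_1\) is not \(\Sigma^1_1\), there is some \(\alpha\in A\setminus\KO_1\).

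Let \(T_0=T_0^\alpha\). The required expansionary map exists because \(\alpha\in A\). As \(\KO_1\) is an initial segment of \(L^*\), every member of \(\KO_1\) is a standard level below \(\alpha\). So Lemmas \ref{lem:S3}--\ref{lem:S4} give (S1)--(S4) along all of \(\KO_1\) for every path through \(T_0\). That is, \([T_0]\) is uniformly subgeneric.
\end{proof}

\end{document}
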